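\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Rooted minors at the unrooted edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$ on $t$ vertices, let $c(H)$ be the supremum of the edge densities of graphs with no $H$ minor. Wollan proved in 2008 that a $t$-connected graph of edge density above $9c(H)+O(t)$ contains $H$ as a minor rooted at any $t$ prescribed vertices. We show that the factor $9$ can be replaced by $1+\varepsilon$ for every $\varepsilon>0$, which is best possible. More precisely, the rooted and unrooted extremal functions of $H$ differ by $O(\sqrt{t\,c(H)}+t)$. Hence they are asymptotically equal whenever $c(H)/t$ tends to infinity, and in particular for complete graphs. We deduce this from an edge bound, valid up to small separations, for graphs of arbitrary connectivity with any number of roots.
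\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$, and call $e(G)/v(G)$ its {\it density}. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N_G[X]=X\cup N_G(X)$. The subscript is omitted if $G$ is understood. We call $X$ {\it connected} if it is nonempty and the induced subgraph $G[X]$ is connected. A graph on at least $2k$ vertices is {\it $k$-linked} if any $k$ disjoint pairs of its vertices can be joined by $k$ disjoint paths.

A {\it model} of a graph $H$ in $G$ is a family $(V_h)_{h\in V(H)}$ of disjoint connected subsets of $V(G)$, called {\it branch sets}, such that $G$ has an edge between $V_h$ and $V_{h'}$ whenever $hh'\in E(H)$. If there is such a model, then $H$ is a {\it minor} of $G$. For $v(H)\ge 2$, let $c(H)$ be the supremum of the densities of nonempty graphs with no $H$ minor.

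The function $c(H)$ is central in extremal graph minor theory. Kostochka \cite{Ko84} and Thomason \cite{Th84} found the order of magnitude of $c(K_t)$, and Thomason \cite{Th01} later proved that
\[
c(K_t)=(\alpha+o(1))\,t\sqrt{\ln t},\qquad\text{where }\alpha=0.319\ldots.
\]
The corresponding estimate for almost all graphs of a given large average degree is due to Norin, Reed, Thomason and Wood \cite{NRTW20} and Thomason and Wales \cite{TW19}.

In applications one often needs the branch sets to contain given vertices. An {\it $H$-rooted graph} is a triple $(G,R,\varphi)$, where $G$ is a graph, $R$ is a nonempty subset of $V(G)$, and $\varphi$ is any map from $R$ to $V(H)$. It is {\it feasible} if $G$ has a model $(V_h)$ of $H$ with $x\in V_{\varphi(x)}$ for all $x\in R$. When $\varphi$ is a bijection, this is the usual notion of a rooted $H$ minor. Wollan showed that the density forcing a rooted minor is bounded in terms of the density forcing an unrooted one.

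\begin{theorem}[Wollan \cite{Wo08}, 2008]\label{wollan}
Let $H$ be a graph on $t$ vertices, and let $c\ge 1$ be such that every graph of density at least $c$ has an $H$ minor. Let $(G,R,\varphi)$ be an $H$-rooted graph with $\varphi$ a bijection. If $G$ is $t$-connected and $e(G)\ge (9c+26833t)v(G)$, then $(G,R,\varphi)$ is feasible.
\end{theorem}

To our knowledge, this is still the best bound that applies to every $H$; see the recent account in \cite{Dv26}. More is known in special cases. Thomas and Wollan \cite{TW05} proved that $2k$-connected graphs of density at least $5k$ are $k$-linked. Du, Li and Yu \cite{DLY25} treated rooted $C_5$ minors, and Dvo\v{r}\'ak \cite{Dv26} determined the exact edge bound for rooted $K_5$ minors. For large $t$, a lemma of Robertson and Seymour \cite{RS95} turns a $K_{2t}$ minor of a $t$-connected graph into a rooted $K_t$ minor, at the cost of a factor $2+o(1)$ in the density. Thomason and Wales \cite{TW19} found rooted minors in graphs whose connectivity is proportional to their order.

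Our main result needs no connectivity assumption. Instead, it bounds the number of edges after small separations have been reduced. This form of statement comes from Du, Li, Xie and Yu \cite{DLXY24}, who proved a sharp bound of this kind for two disjoint connected subgraphs containing $2$ and $m$ given vertices. Tang, Liu and Hong \cite{TLH26} extended their bound to two sets of any sizes. As in those papers, an {\it $R$-collection} in $G$ is a family $\mathcal{X}$ of disjoint nonempty subsets of $V(G)\setminus R$ with no edge between any two of them. The graph $G/\mathcal{X}$ arises from $G$ by making $N_G(X)$ a clique for each $X\in\mathcal{X}$ and removing all members of $\mathcal{X}$.

For a graph $H$ on $t\ge 2$ vertices, an integer $r\ge 1$ and a real number $0<\varepsilon\le 1$, put
\[
\lambda(H,r,\varepsilon)=(1+\varepsilon)\,c(H)+\frac{3100\,(r+\ln t)}{\varepsilon}.
\]
We have not tried to optimize the constant $3100$.

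\begin{theorem}\label{main}
Let $H$ be a graph with at least two vertices, let $0<\varepsilon\le 1$, and let $(G,R,\varphi)$ be an $H$-rooted graph with $|R|=r$. If $(G,R,\varphi)$ is not feasible, then $G$ has an $R$-collection $\mathcal{X}$ such that
\begin{itemize}
\item[(i)] $|N(X)|\le r-1$ for every $X\in\mathcal{X}$, and
\item[(ii)] $e(G/\mathcal{X})\le \lambda(H,r,\varepsilon)\,v(G/\mathcal{X})$.
\end{itemize}
\end{theorem}

A term linear in $r$ is needed in (ii). To see this, let $r\ge 4$ be even and let $H$ be a matching with $r/2$ edges, so that $c(H)=r/2-1$. Take a large $4$-connected plane graph in which one face is bounded by a cycle $x_1x_2x_3x_4$ and all other faces are triangles. Form $G$ by adding $r-4$ universal vertices, and let $R$ consist of these and $x_1,\ldots,x_4$. Choose a bijection $\varphi$ that maps $x_1x_3$ and $x_2x_4$ to edges of $H$. By planarity, $(G,R,\varphi)$ is not feasible. However, $G$ is $r$-connected and its density tends to $r-1$ as the plane graph grows.

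If a nonempty set $X\subseteq V(G)\setminus R$ satisfies (i), then some vertex of $R$ lies outside $N[X]$. So in an $r$-connected graph the collection $\mathcal{X}$ must be empty, which gives the next statement.

\begin{corollary}\label{connected}
Let $H$, $\varepsilon$, $(G,R,\varphi)$ and $r$ be as in Theorem~\ref{main}. If $G$ is $r$-connected and $e(G)>\lambda(H,r,\varepsilon)\,v(G)$, then $(G,R,\varphi)$ is feasible.
\end{corollary}

With $r=t$ and $\varepsilon=1$, we see that density above $2c(H)+4300t$ suffices in Theorem~\ref{wollan}, so both coefficients are improved. Letting $\varepsilon$ vary, we can address the question of what rooting really costs. For a graph $H$ on $t\ge 2$ vertices, let $c^*(H)$ be the infimum of all $\lambda\ge 0$ such that $(G,R,\varphi)$ is feasible whenever $G$ is $t$-connected, $e(G)>\lambda v(G)$ and $\varphi:R\to V(H)$ is a bijection.

\begin{question}\label{constant}
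For which constants $a$ is it true that $c^*(H)\le a\,c(H)+O(v(H))$ for all graphs $H$?
\end{question}

Theorem~\ref{wollan} says that $a=9$ is such a constant. The following result shows that every $a>1$ has this property and no $a<1$ does.

\begin{theorem}\label{extremal}
For every graph $H$ on $t\ge 2$ vertices,
\[
c(H)-2t-1\ \le\ c^*(H)\ \le\ \left(\sqrt{c(H)}+66\sqrt{t}\right)^2.
\]
Consequently, $c^*(H)=(1+o(1))c(H)$ as $c(H)/t\to\infty$. In particular, $c^*(K_t)=(\alpha+o(1))\,t\sqrt{\ln t}$.
\end{theorem}

In Section 2, we outline the proof of Theorem~\ref{main}. This leads to the notion of a robust graph and to Theorem~\ref{robust}, which says that dense graphs have robust minors. Section 3 contains a lemma on random vertex sets, from which we derive Theorem~\ref{robust} in Section 4. In Section 5, we join the roots to a robust minor. Theorems \ref{main} and \ref{extremal} are proved in Section 6, where we also discuss the value $a=1$.

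\section{Robust graphs}

Our proofs rely on the following three results, besides the theorems of Menger and K\H{o}nig. The first is a weak form of a bound of Mader.

\begin{theorem}[Mader \cite{Ma68}, 1968]\label{mader}
If $s\ge 2$ and $G$ has no $K_s$ minor, then $e(G)\le 8s^2v(G)$.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas \cite{AST90}, 1990]\label{separator}
If $G$ has $n$ vertices and no $K_s$ minor, then $V(G)$ can be partitioned into sets $A,B,C$ such that no edge joins $A$ to $B$, $|A|,|B|\le 2n/3$, and $|C|\le s^{3/2}\sqrt n$.
\end{theorem}

\begin{theorem}[Thomas and Wollan \cite{TW05}, 2005]\label{linked}
For every $k\ge 1$, every $10k$-connected graph is $k$-linked.
\end{theorem}

The definition of $c(H)$ provides a model of $H$ but says nothing about its position. We therefore set aside, before looking for the model, a highly connected set $Z$ in which every vertex has many neighbors. Wherever the model appears outside $Z$, the roots can be joined to it through $Z$. Thomason \cite{Th01} and Thomason and Wales \cite{TW19} reserve random sets in a similar way in graphs with quadratically many edges. Our task is to find such a set in a minor of an arbitrary dense graph while giving up only a small part of the density.

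Passing to a minor causes a second difficulty: several roots may fall into one branch set, and some branch sets must be sacrificed to separate them. We will see that $r$ of them are enough. Accordingly, we call a graph $F$ {\it $(H,r)$-robust} if
\begin{itemize}
\item $F$ is $(r+1)$-connected and $v(F)\ge 2r$, and
\item for every $D\subseteq V(F)$ with $|D|\le r$, every $H$-rooted graph $(F-D,R,\varphi)$ with $|R|\le r$ is feasible.
\end{itemize}
Most of the work goes into the following statement, which involves no roots in $G$.

\begin{theorem}\label{robust}
Let $H$ be a graph with at least two vertices, let $r\ge 1$ be an integer, and let $0<\varepsilon\le 1$. Every graph $G$ with $e(G)>\lambda(H,r,\varepsilon)\,v(G)$ has an $(H,r)$-robust minor.
\end{theorem}

We end this section with two simple lemmas. The first disposes of graphs with large complete minors.

\begin{lemma}\label{clique}
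If $v(H)=t\ge 2$ and $r\ge 1$, then $K_{t+2r}$ is $(H,r)$-robust.
\end{lemma}

\begin{proof}
The conditions on connectivity and order are clear. Given $D$, $R$ and $\varphi$, take $t$ vertices outside $D\cup R$ as singleton branch sets, and add each $x\in R$ to the branch set of $\varphi(x)$.
\end{proof}

The second is a standard consequence of minor-minimality. The argument goes back to Mader, and we use the extremal class from \cite{Th01}.

\begin{lemma}\label{minimal}
Let $d$ and $k$ be integers with $d\ge 2k\ge 2$. Every graph $G$ with $e(G)>d\,v(G)$ has a $(k+1)$-connected minor $F$ such that $e(F)>(d-k)v(F)$ and every edge of $F$ is in at least $d$ triangles.
\end{lemma}

\begin{proof}
Among the minors $F$ of $G$ with $v(F)\ge d$ and $e(F)>d(v(F)-k)$, choose one with $n:=v(F)$ minimum. Note that $G$ itself is such a minor. Since $\binom d2<d(d-k)$, we have $n>d$. Hence $e(F)>dn-dk>(d-k)n$.

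By minimality, $F$ has no isolated vertex, and contracting any edge reduces the number of edges by at least $d+1$. So every edge is in at least $d$ triangles, and every vertex has degree at least $d+1$. In particular, $n>k+1$.

Suppose $V(F)=A\cup B$, where $A\setminus B$ and $B\setminus A$ are nonempty and have no edge between them. Then $d<|A|,|B|<n$. By minimality,
\[
d(n-k)<e(F)\le d(|A|-k)+d(|B|-k)=d(n+|A\cap B|-2k).
\]
Thus $|A\cap B|>k$, and $F$ is $(k+1)$-connected.
\end{proof}

\section{Sampling step for Theorem \ref{robust}}

A subset of $V(F)$ is {\it $p$-random} if it contains each vertex independently with probability $p$. A {\it connected dominating set} of $F$ is a connected set $W$ with $N[W]=V(F)$. Every superset of such a set is again a connected dominating set.

Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK17} proved that a $p$-random set in a $k$-connected $n$-vertex graph typically has connectivity $\Omega(p^2k)$, provided $p^2k$ is large compared with $\ln n$, and that this is tight. We adapt their method of exposing the set in rounds and then subsampling it. The new point is that $p^2k$ can be replaced by $pk$ when every edge is in many triangles.

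Let $j,k,m$ be positive integers, and let $0<p\le 1$ with $pk\ge 4j$. Let $F$ be a $k$-connected graph on $n$ vertices in which every edge is in at least $2k$ triangles. Call $W\subseteq V(F)$ {\it thick} if the ends of every edge of $F$ have a common neighbor in $W$. As $F$ has no isolated vertex, every vertex of $F$ has a neighbor in every thick set. We first show that
\begin{itemize}
\item[(1)] if $W$ is thick and $C\ne W$ is the vertex set of a component of $F[W]$, then at least $k$ vertices have neighbors in both $C$ and $W\setminus C$.
\end{itemize}
Let $A$ be the set of vertices of $F$ with a neighbor in $C$, and $B$ the set of those with a neighbor in $W\setminus C$. Since $W$ is thick, $A\cup B=V(F)$, and every edge has both ends in $A$ or both ends in $B$. Moreover, $C\subseteq A\setminus B$ and $W\setminus C\subseteq B\setminus A$. So $A\cap B$ is a vertex cut of $F$, and $|A\cap B|\ge k$. \qed

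\medskip

Let $Z_0,Z_1,\ldots,Z_j$ be independent random sets, where $Z_0$ is $(p/4)$-random and the others are $(1/k)$-random. Write $W_i=Z_0\cup\cdots\cup Z_i$, and let $n_i$ be the number of components of $F[W_i]$. Then
\begin{itemize}
\item[(2)] conditioned on any thick value of $Z_0$, the probability that $n_j\ge 2$ is at most $n\exp(-j/3)$.
\end{itemize}
Fix $1\le i\le j$ and a thick value of $W_{i-1}$. Every component of $F[W_i]$ contains a component of $F[W_{i-1}]$. Say that a component of $F[W_{i-1}]$ is {\it merged} if it lies in the same component of $F[W_i]$ as another one. If exactly $u$ components are merged, then $n_i\le n_{i-1}-u/2$. When $n_{i-1}\ge 2$, it follows from (1) that each component is merged with probability at least $1-(1-1/k)^k>0.6$. Hence the conditional expectation of $n_i$ is at most $0.7\,n_{i-1}$. Since $0.7<\exp(-1/3)<1$,
\[
\mathbb{E}[\,n_i-1\mid W_{i-1}\,]\le \exp(-1/3)\,(n_{i-1}-1).
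\]
This also holds when $n_{i-1}=1$, as then $n_i=1$. Therefore $\mathbb{E}[\,n_j-1\mid Z_0\,]\le n\exp(-j/3)$, and (2) follows from Markov's inequality. \qed

\medskip

Next,
\begin{itemize}
\item[(3)] a $(p/2)$-random set fails to be a connected dominating set with probability at most $n^2\exp(-j/3)$.
\end{itemize}
The probability that $Z_0$ is not thick is at most $\binom n2(1-p/4)^{2k}\le\binom n2\exp(-2j)$. By (2), $W_j$ therefore fails to be a connected dominating set with probability at most $(\binom n2+n)\exp(-j/3)\le n^2\exp(-j/3)$. The set $W_j$ is $p'$-random for some $p'\le p/4+j/k\le p/2$, so it can be coupled with a $(p/2)$-random set that contains it. \qed

\medskip

Now let $Z$ be $p$-random, and let $q$ be the probability that $Z\setminus D$ is not a connected dominating set for some $D$ with $|D|\le m$. Obtain $Z'$ from $Z$ by keeping each vertex independently with probability $1/2$, so that $Z'$ is $(p/2)$-random. If such a set $D$ exists for $Z$, then with probability at least $2^{-m}$ we have $Z'\subseteq Z\setminus D$, in which case $Z'$ is not a connected dominating set. By (3), $2^{-m}q\le n^2\exp(-j/3)$. We have proved the following.

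\begin{lemma}\label{sample}
Let $j,k,m$ be positive integers, and let $0<p\le 1$ with $pk\ge 4j$. Let $F$ be a $k$-connected graph on $n$ vertices in which every edge is in at least $2k$ triangles, and let $Z\subseteq V(F)$ be $p$-random. With probability at least $1-2^mn^2\exp(-j/3)$, the set $Z\setminus D$ is a connected dominating set of $F$ for every $D\subseteq V(F)$ with $|D|\le m$.
\end{lemma}

\section{Proof of Theorem \ref{robust}}

Let $H,r,\varepsilon$ and $G$ be as in Theorem~\ref{robust}. Write $t=v(H)$, $c=c(H)$, $s=t+2r$ and $\ell=r+\ln t$. Then $s\ge 4$. Also $\ln s\le \ell$, because $s\le t(1+r)$. Put
\[
j=\lceil 190\ell\rceil,\qquad k=\lceil 8j/\varepsilon\rceil,\qquad d=\lceil(1+\varepsilon)c\rceil+2k.
\]
Since $k\le(1520\ell+9)/\varepsilon$, we have
\[
d+1\le (1+\varepsilon)c+(3040\ell+20)/\varepsilon\le\lambda(H,r,\varepsilon).
\]
Thus $e(G)>(d+1)v(G)$. By Lemma~\ref{clique}, we may assume that $G$ has no $K_s$ minor. Then $d+1<8s^2$ by Theorem~\ref{mader}.

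The failure probability in Lemma~\ref{sample} depends on the order of the graph, so we begin by bounding that order. We claim that
\begin{itemize}
\item[(1)] $G$ has a subgraph $G_1$ with $v(G_1)\le s^{13}$ and $e(G_1)>d\,v(G_1)$.
\end{itemize}
Suppose not. Let $\sigma=s^{3/2}$ and $\beta=3(d+1)\sigma$, and note that $3\beta^2\le 1728s^7\le s^{13}$. We show by induction on $n$ that every subgraph $J$ of $G$ with $n\ge\beta^2$ vertices satisfies
\[
e(J)\le (d+1)n-\beta\sqrt n.
\]
If $n\le 3\beta^2$, then $e(J)\le dn$ by our supposition, and this suffices because $\beta\sqrt n\le n$.

So assume $n>3\beta^2$. Apply Theorem~\ref{separator} to $J$, and let $n_1=|A\cup C|$ and $n_2=|B\cup C|$. Then $n_1,n_2\ge n/3>\beta^2$. Also $n_1,n_2<n$, because $\sigma\sqrt n<n/3$. Since $n_1+n_2\ge n$, we have $n_1n_2\ge 2n^2/9$, and hence $\sqrt{n_1}+\sqrt{n_2}\ge\frac43\sqrt n$. The induction hypothesis for $J[A\cup C]$ and $J[B\cup C]$ gives
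\[
e(J)\le (d+1)(n+\sigma\sqrt n)-\tfrac43\beta\sqrt n=(d+1)n-\beta\sqrt n,
\]
which completes the induction. As $G$ itself is not a valid choice for $G_1$, we have $v(G)>s^{13}>\beta^2$. Taking $J=G$ now contradicts $e(G)>(d+1)v(G)$. \qed

\medskip

Let $F$ be the minor of $G_1$ given by Lemma~\ref{minimal}, and let $n=v(F)$. By (1), $\ln n\le 13\ell$. We claim that
\begin{itemize}
\item[(2)] there is a set $Z\subseteq V(F)$ such that $e(F-Z)>(c+2r)v(F-Z)$ and $Z\setminus D$ is a connected dominating set of $F$ whenever $|D|\le 12r$.
\end{itemize}
Let $p=\varepsilon/2$, and let $Z$ be $p$-random. Then $pk\ge 4j$ and $d\ge 2k$, so Lemma~\ref{sample} applies with $m=12r$. If $q$ is the probability that the second condition in (2) fails, then
\[
n^2q\le 2^{12r}n^4\exp(-j/3)\le\exp(9\ell+52\ell-63\ell)<1.
\]
Let $\xi=e(F-Z)-(c+2r)v(F-Z)$. Since $(1-p)(1+\varepsilon)\ge 1$ and $(1-p)k\ge k/2\ge 2r+1$, we have $(1-p)(d-k)\ge c+2r+1$. Hence
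\begin{align*}
\mathbb{E}[\xi]&=(1-p)^2e(F)-(c+2r)(1-p)n\\
&\ge(1-p)n\big((1-p)(d-k)-c-2r\big)\\
&\ge n/2\ge 1.
\end{align*}
On the other hand, $\xi\le n^2$ always holds. If $\xi\le 0$ for every $Z$ satisfying the second condition, then $\mathbb{E}[\xi]\le n^2q<1$, a contradiction. \qed

\medskip

Fix $Z$ as in (2). It remains to show that
\begin{itemize}
\item[(3)] $F$ is $(H,r)$-robust.
\end{itemize}
Since $F$ is $(k+1)$-connected and $k\ge 2r$, the conditions on connectivity and order hold. Let $|D|\le r$, and let $(F-D,R,\varphi)$ be an $H$-rooted graph with $|R|\le r$. The graph $J=F-(Z\cup D\cup R)$ arises from $F-Z$ by deleting at most $2r$ vertices, and thus at most $2r\,v(F-Z)$ edges. By (2), $e(J)>c\,v(F-Z)\ge c\,v(J)$. So $J$ is nonempty and contains a model $(V_h)$ of $H$.

Let $Z^*=Z\setminus(D\cup R)$. By (2), $Z^*$ remains a connected dominating set of $F$ after the removal of any set of at most $10r$ vertices. Hence $F[Z^*]$ is $10r$-connected, and every vertex outside $Z^*$ has more than $10r$ neighbors in $Z^*$. We can therefore choose $2|R|$ distinct vertices $a_x,b_x\in Z^*$, for $x\in R$, such that $a_x$ is adjacent to $x$ and $b_x$ has a neighbor in $V_{\varphi(x)}$. By Theorem~\ref{linked}, $F[Z^*]$ has disjoint paths $P_x$, for $x\in R$, with $P_x$ joining $a_x$ to $b_x$. For each $x\in R$, add $x$ and $V(P_x)$ to $V_{\varphi(x)}$. The resulting model shows that $(F-D,R,\varphi)$ is feasible. This proves (3), and with it Theorem~\ref{robust}. \qed

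\section{Rooting step for Theorem \ref{main}}

We now adapt the argument of Robertson and Seymour \cite{RS95} for complete minors, which Bollob\'as and Thomason \cite{BT96} extended to very dense minors. All we require of the minor is high connectivity. Throughout this section, $r\ge 1$ and $F$ is an $(r+1)$-connected graph with $v(F)\ge 2r$.

Let $G$ be a graph and $R\subseteq V(G)$. A family $(M_w)_{w\in V(F)}$ of disjoint nonempty subsets of $V(G)$ is an {\it $R$-model} of $F$ in $G$ if the following hold for every $w\in V(F)$.
\begin{itemize}
\item[(a)] If $M_w\cap R\neq\emptyset$, then every component of $G[M_w]$ meets $R$.
\item[(b)] If $M_w\cap R=\emptyset$, then $M_w$ is connected and has a neighbor in $M_{w'}$ for every $ww'\in E(F)$.
\end{itemize}
We again call the sets $M_w$ branch sets. Every model of $F$ is an $R$-model. A {\it region} is a subset of $V(G)\setminus R$ that contains a branch set. The $R$-model is {\it attached} if $|N(X)|\ge|R|$ for every region $X$.

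\begin{lemma}\label{restrict}
Let $(M_w)$ be an $R$-model of $F$ in $G$, let $X$ be a region with $|N(X)|$ minimum, and let $T=N(X)$. If $|T|\le r$, then $(M_w\cap N[X])_{w\in V(F)}$ is an attached $T$-model of $F$ in $G[N[X]]$.
\end{lemma}

\begin{proof}
Let $W=\{w: M_w\subseteq X\}$ and $D=\{w:M_w\cap T\ne\emptyset\}$. These sets are disjoint, $W\neq\emptyset$, and $|D|\le r$. If some component of $G[M_w]$ lies in $X$, then it avoids $R$, so $M_w$ is connected by (a) and (b), and $w\in W$. It follows that $w\in W\cup D$ whenever $M_w$ meets $N[X]$. By (b), $N_F(W)\subseteq D$. Since $F-D$ is connected, $V(F)=W\cup D$. So all the sets $M_w\cap N[X]$ are nonempty.

For $w\in D$, a component of $G[M_w\cap N[X]]$ avoiding $T$ would be a component of $G[M_w]$ lying in $X$, which is impossible as $w\notin W$. This gives (a). Condition (b) for $w\in W$ is inherited, because all neighbors of $M_w$ are in $N[X]$. Finally, every region of the new $T$-model is a region of $(M_w)$ with the same neighborhood. By the choice of $X$, that neighborhood has size at least $|T|$.
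\end{proof}

Now suppose $1\le|R|\le r$ and $(M_w)$ is an attached $R$-model of $F$ in $G$. We prove, by induction on $v(G)$, that
\begin{itemize}
\item[($*$)] for some $D\subseteq V(F)$ with $|D|\le r$, there is a model of $F-D$ in $G$ in which the vertices of $R$ lie in distinct branch sets.
\end{itemize}
First, we may assume that
\begin{itemize}
\item[(1)] every region $X$ with $|N(X)|=|R|$ satisfies $N(X)=R$.
\end{itemize}
For, suppose $T=N(X)$ has size $|R|$ and $T\ne R$. Then some vertex of $R$ is outside $N[X]$. By Lemma~\ref{restrict} and induction, ($*$) holds for $G[N[X]]$ and $T$.

Suppose a set $C$ with $|C|<|R|$ meets all paths from $R$ to $T$ in $G-X$. Then the components of $G-C$ that avoid $R$ cover $X$. Their union is a region whose neighborhood lies in $C$, contrary to $(M_w)$ being attached. So by Menger's theorem, $G-X$ has $|R|$ disjoint paths from $R$ to $T$. Each of them meets $N[X]$ only at its end in $T$. Adding each path to the branch set containing that end gives ($*$) for $G$ and $R$. \qed

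\medskip

We may also assume that
\begin{itemize}
\item[(2)] every edge of $G$ with an end outside $R$ joins two different branch sets.
\end{itemize}
Suppose $uv$ is an edge with $u\notin R$ that does not do so. Let $G'$ be obtained by contracting $uv$, and name the new vertex $v$, so that $R\subseteq V(G')$. At most one branch set meets $\{u,v\}$. If one does, remove $u$ from it and let it contain the new vertex. This yields an $R$-model of $F$ in $G'$.

Suppose this $R$-model has a region $X'$ with $|N_{G'}(X')|<|R|$, and let $X$ be the preimage of $X'$ in $G$. Then $X$ is a region of $(M_w)$, and $|N_G(X)|\le|N_{G'}(X')|+1$, with equality only if $u,v\in N_G(X)$. Since $(M_w)$ is attached, we get $|N_G(X)|=|R|$ and $u\in N_G(X)$, contradicting (1). So the new $R$-model is attached. By induction, ($*$) holds for $G'$, and hence for $G$. \qed

\medskip

Let $D=\{w:M_w\cap R\ne\emptyset\}$, so $|D|\le r$. By (2), (a) and (b), we have $M_w\subseteq R$ for $w\in D$, and $|M_w|=1$ for $w\notin D$. Let $U=\bigcup_{w\notin D}M_w$. Then $|U|\ge 2r-r\ge|R|$, and $N(U)\subseteq R$ by (2). We claim that
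\begin{itemize}
\item[(3)] $G$ has a matching of size $|R|$ between $R$ and $U$.
\end{itemize}
Otherwise, by K\H{o}nig's theorem, some set $C$ with $|C|<|R|$ meets every edge between $R$ and $U$. Then $U\setminus C$ is nonempty, so it is a region, and $N(U\setminus C)\subseteq C$. This is impossible, as $(M_w)$ is attached. \qed

\medskip

By (b), the sets $M_w$ with $w\notin D$ form a model of $F-D$. Adding each vertex of $R$ to the branch set matched to it in (3), we obtain ($*$).

Suppose further that $F$ is $(H,r)$-robust, and let $\varphi:R\to V(H)$. Take a model $(M'_w)$ of $F-D$ as in ($*$), and for $x\in R$ let $w_x$ be the vertex with $x\in M'_{w_x}$. The vertices $w_x$ are distinct, so $F-D$ has a model $(W_h)$ of $H$ with $w_x\in W_{\varphi(x)}$ for all $x\in R$. Then the sets $\bigcup_{w\in W_h}M'_w$ show that $(G,R,\varphi)$ is feasible. We record the outcome of this section.

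\begin{lemma}\label{rooting}
Let $F$ be $(H,r)$-robust, and let $(G,R,\varphi)$ be an $H$-rooted graph with $|R|\le r$. If $G$ has an attached $R$-model of $F$, then $(G,R,\varphi)$ is feasible.
\end{lemma}

\section{Conclusion}

We now prove Theorem~\ref{main}, by induction on $v(G)$. Suppose $(G,R,\varphi)$ is not feasible. We may assume $e(G)>\lambda(H,r,\varepsilon)v(G)$, as otherwise $\mathcal{X}=\emptyset$ satisfies (i) and (ii). By Theorem~\ref{robust}, $G$ has a model of an $(H,r)$-robust graph $F$. By Lemma~\ref{rooting}, it is not attached as an $R$-model. Choose a region $X$ with $T:=N(X)$ of minimum size, so that $|T|\le r-1$. Let $G'=G/\{X\}$.

We claim that $(G',R,\varphi)$ is not feasible. For, suppose $(V_h)$ is a model of $H$ in $G'$ with $x\in V_{\varphi(x)}$ for all $x\in R$. Some branch set meets $T$, since otherwise $(V_h)$ is a model in $G$. As $T$ is a clique in $G'$, we may add all unused vertices of $T$ to that branch set. Define $\psi:T\to V(H)$ by $y\in V_{\psi(y)}$. By Lemmas \ref{restrict} and \ref{rooting}, $(G[N[X]],T,\psi)$ is feasible. So $G[N[X]]$ has a model $(U_h)$ of $H$ with $U_h\cap T=V_h\cap T$ for all $h$. Let
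\[
V'_h=\begin{cases}
V_h\cup U_h&\text{if }V_h\cap T\ne\emptyset,\\
V_h&\text{otherwise.}
\end{cases}
\]
These sets are pairwise disjoint. If $V_h$ meets $T$, then every component of $G[V_h]$ meets $T$, and hence meets the connected set $U_h$. So each $V'_h$ is connected in $G$. If $hh'\in E(H)$ and no edge of $G$ joins $V_h$ to $V_{h'}$, then both sets meet $T$, and an edge between $U_h$ and $U_{h'}$ joins $V'_h$ to $V'_{h'}$. Thus $(G,R,\varphi)$ is feasible, a contradiction.

By induction, $G'$ has an $R$-collection $\mathcal{Y}$ satisfying (i) and (ii). We lift it to $G$ as in \cite{DLXY24}. If no member of $\mathcal{Y}$ meets $T$, let $\mathcal{X}=\mathcal{Y}\cup\{X\}$. If some $Y\in\mathcal{Y}$ meets $T$, then the clique $T$ lies in $N_{G'}[Y]$ and meets no other member. In this case $N_G(X\cup Y)=N_{G'}(Y)$, and we let $\mathcal{X}=(\mathcal{Y}\setminus\{Y\})\cup\{X\cup Y\}$. In both cases, $\mathcal{X}$ is an $R$-collection in $G$ satisfying (i), and $G/\mathcal{X}=G'/\mathcal{Y}$. So (ii) holds as well. \qed

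\medskip

Next, we derive Theorem~\ref{extremal}. Write $c=c(H)$ and $b=4300t$. Since $t+\ln t<1.37t$, Corollary~\ref{connected} with $r=t$ gives
\[
c^*(H)\le(1+\varepsilon)c+b/\varepsilon\qquad\text{for all }0<\varepsilon\le 1.
\]
If $c\ge b$, take $\varepsilon=\sqrt{b/c}$ to get $c^*(H)\le c+2\sqrt{bc}$. If $c<b$, take $\varepsilon=1$ to get $c^*(H)\le c+\sqrt{bc}+b$. In both cases $c^*(H)\le(\sqrt c+\sqrt b)^2$, and $\sqrt b<66\sqrt t$.

For the lower bound, we may assume $c>2t+1$. Let $d=\lceil c\rceil-1$, so that $2t<d<c$. By the definition of $c$, some graph of density greater than $d$ has no $H$ minor. By Lemma~\ref{minimal} with $k=t$, it has a $t$-connected minor of density greater than $d-t\ge c-t-1$. That minor has no $H$ minor either, so $c^*(H)\ge c-t-1$. The asymptotic statements follow from the two bounds and from the value of $c(K_t)$ in \cite{Th01}. \qed

\medskip

When there are few roots, Corollary~\ref{connected} is asymptotically sharp for sparse graphs $H$ too. Indeed, $c(H)\ge(t-2)/2$, since $K_{t-1}$ has no $H$ minor. So for $r=o(t)$, density $(1+o(1))c(H)$ in an $r$-connected graph suffices to prescribe the branch sets of any $r$ vertices, whatever $H$ is. Lemma~\ref{minimal} with $k=r$ shows that density $(1-o(1))c(H)$ is necessary.

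Our results do not decide the endpoint $a=1$ in Question~\ref{constant}. Since $c(H)=O(t\sqrt{\ln t})$, Theorem~\ref{extremal} gives $c^*(H)\le c(H)+O(t(\ln t)^{1/4})$ for all $H$, while the matchings in Section 1 show that the difference can be as large as $t/2$. Our proof loses about $k$ in density to obtain connectivity $k$, and then about $c(H)t/k$ to set aside $Z$. We do not know whether both losses can be reduced to $O(t)$.

\end{document}
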